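\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\DD}{\mathfrak D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A short construction of twisted regular\\[4pt]
representations of vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

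\begin{abstract}
Let $\sigma_1,\sigma_2$ be commuting automorphisms of finite order of a vertex algebra $V$, and let $z\ne 0$. To each right $(\sigma_1\sigma_2)^{-1}$-twisted $V$-module $W$, Li and Sun attached a $\sigma_1\otimes\sigma_2$-twisted $V\otimes V$-module $\DD^{(z)}_{\sigma_1,\sigma_2}(W)\subset W^*$. We give a short proof of their theorem. Once its singularities are cleared, a two-point function of a functional in this space is a polynomial. The closure of the space under the two actions of $V$, the two Jacobi identities, and the commutativity of the actions are all read off from this polynomial. We also reprove, under the original hypotheses, the identification of homomorphisms into this module with $P(z)$-intertwining maps and with intertwining operators.
\end{abstract}

\section{Introduction}

Regular representations of a vertex operator algebra $V$ were introduced by Li \cite{li-reg}. Given a module $W$ and a nonzero complex number $z$, he found two commuting actions $Y^L$ and $Y^R$ of $V$ on a subspace of $W^*$. Homomorphisms from $W_1\otimes W_2$ into the resulting weak $V\otimes V$-module are the $P(z)$-intertwining maps of Huang and Lepowsky \cite{hl}, and this leads to a theorem of Peter--Weyl type.

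Li and Sun \cite{ls} extended the theory to twisted modules. Their central result (\cite[Theorem 3.12]{ls}) makes a subspace $\DD^{(z)}_{\sigma_1,\sigma_2}(W)$ of $W^*$ into a twisted $V\otimes V$-module. It has since been applied to twisted Zhu algebras and their bimodules (see \cite{xh}, \cite{zhu}). The proof in \cite{ls} treats each required property separately. Two computations with the commutator formula show that the subspace is closed under $Y^R$ and $Y^L$, and a third computation gives the Jacobi identity for $Y^R$. That for $Y^L$ is deduced by a translation, with two cases depending on $\arg z$. Commutativity takes two more delta-function computations.

A geometric construction is due to Gui and Zhang \cite{gz}. They work with untwisted modules on compact Riemann surfaces of any genus, and obtain the module structure by analytic propagation of partial conformal blocks. Li's regular representation appears there as the case of a sphere with one incoming and two outgoing points.

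In this paper we derive all the properties above from a single identity, (\ref{key}). Let $\alpha$ belong to $\DD^{(z)}_{\sigma_1,\sigma_2}(W)$. After multiplication by a factor independent of $w$, the series $\la\alpha,Y_W(v,x_2)Y_W(u,x_1)w\ra$ becomes a polynomial $P(x_1,x_2)$. The identity says that any product of two of the operators $Y^L,Y^R$ is obtained by expanding $P$ at the corresponding point of $\{0,z\}^2$ and dividing by the same factor. At $(z,0)$ the factor $x_1-x_2$ is invertible, so the two actions commute. At $(0,0)$ and $(z,z)$ we get the two module structures. The argument needs no commutator formula, no case distinction on $\arg z$, and no analysis. Delta functions are manipulated only in a short standard lemma which reformulates the Jacobi identity.

The theorems below are those of \cite{ls}, and no result of that paper is used in proving them. Several ingredients are also known. The description of $Y^L$ and $Y^R$ by re-expansion goes back to \cite{li-reg}. Polynomiality is obtained as in the classical proof of rationality of products (see \cite{fhl}, \cite{ll}), and $P$ may be viewed as an elementary substitute for the twice propagated block of \cite{gz}. For left modules, Lemma \ref{criterion} is the criterion of Bakalov and Milanov \cite{bm} (see also \cite{bak}, \cite{doyon}). In Section 4 we use the genus-zero strong residue argument (cf.\ \cite{fs}) and the rescaling by $L(0)$ of \cite{hl}. Our contribution is the proof in Section 3.

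Section 2 contains the definitions and two standard lemmas, with proofs. In Section 3 we prove \cite[Theorem 3.12]{ls}. In Section 4 we prove \cite[Theorems 4.7 and 4.16]{ls}, which concern intertwining maps and intertwining operators. The applications to socles and trace functions given in \cite{ls} are not revisited.

Throughout, $\N=\{0,1,2,\dots\}$, and binomials are expanded in nonnegative powers of the second summand. We put $z^{h}=e^{h\log z}$, where $0\le\arg z<2\pi$.

\section{Preliminaries}

In this section, $V$ is a vertex algebra and $\tau$ is an automorphism with $\tau^T=1$. Let $V^j$ be the eigenspace of $\tau$ for $e^{2\pi ij/T}$. For $\lambda\in\frac1T\Z$, set
$$\Delta_\lambda=x_2^{-1}\delta\left(\frac{x_1-x_0}{x_2}\right)\left(\frac{x_1-x_0}{x_2}\right)^{-\lambda}
=\sum_{m\in\lambda+\Z}x_1^{-m-1}(x_2+x_0)^m .$$
We recall from \cite{ll} that
$$x_0^{-1}\delta\left(\frac{x_1-x_2}{x_0}\right)-x_0^{-1}\delta\left(\frac{x_2-x_1}{-x_0}\right)=\Delta_0.$$

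\begin{de}\label{modules}
Let $M$ be a vector space and let $Y_M(\cdot,x):V\to(\End M)[[x^{\pm 1/T}]]$ be a linear map with $Y_M({\bf 1},x)=1$. We call $M$ a (left) {\em $\tau$-twisted $V$-module} if, for $u\in V^j$, $v\in V$ and $w\in M$, we have the truncation condition $Y_M(u,x)w\in x^{-j/T}M((x))$ and the Jacobi identity
\begin{align}
&x_0^{-1}\delta\left(\frac{x_1-x_2}{x_0}\right)Y_M(u,x_1)Y_M(v,x_2)
-x_0^{-1}\delta\left(\frac{x_2-x_1}{-x_0}\right)Y_M(v,x_2)Y_M(u,x_1)\nonumber\\
&\qquad=\Delta_{j/T}\,Y_M(Y(u,x_0)v,x_2).\label{jacobi}
\end{align}
For a {\em right $\tau$-twisted $V$-module}, the truncation condition is $Y_M(u,x)w\in x^{j/T}M((x^{-1}))$, the two operator products in (\ref{jacobi}) are interchanged, and $\Delta_{j/T}$ is replaced by $\Delta_{-j/T}$.
\end{de}

No grading is assumed, so for a vertex operator algebra these are weak modules. For right modules, \cite{ls} asks only that $Y_M(u,x)w\in M((x^{-1/T}))$. This is the same notion, as the Jacobi identity with $v={\bf 1}$ forces the exponents into $j/T+\Z$.

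The following criterion has the same form for left and right modules.

\begin{lem}\label{criterion}
Suppose that $Y_M$ satisfies the vacuum and truncation conditions of a left (resp.\ right) $\tau$-twisted module. Then it satisfies the corresponding Jacobi identity if and only if for all $u,v\in V$ there is $N\in\N$ such that
\begin{align}
&(x_1-x_2)^NY_M(u,x_1)Y_M(v,x_2)=(x_1-x_2)^NY_M(v,x_2)Y_M(u,x_1),\label{comm}\\
&x_0^N\,Y_M(Y(u,x_0)v,x_2)=G(x_2+x_0,x_2),\label{assoc}
\end{align}
where $G(x_1,x_2)$ denotes either side of (\ref{comm}).
\end{lem}

\begin{proof}
The two relations are bilinear in $u,v$ and persist when $N$ increases, so we may take $u\in V^j$. Put $\lambda=j/T$ (resp.\ $-j/T$). Applying $\Res_{x_0}x_0^N$ to the Jacobi identity gives (\ref{comm}) for large $N$. Hence we may assume (\ref{comm}). Its two sides show that $G(x_1,x_2)w$ is truncated in both variables, from below (resp.\ above). Therefore $G(x_2+x_0,x_2)$ exists. The powers of $x_1$ in $G$ lie in $-\lambda+\Z$, so $x_0^N$ times the left side of the Jacobi identity is
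$$\Delta_0\,G(x_1,x_2)=\Delta_\lambda\,G(x_2+x_0,x_2).$$
Now $\Delta_\lambda$ can be cancelled, because its coefficients $(x_2+x_0)^m$ are invertible. Thus the Jacobi identity is equivalent to (\ref{assoc}).
\end{proof}

\begin{lem}\label{tensor}
Let $Y^1$ and $Y^2$ be mutually commuting $\tau_1$-twisted and $\tau_2$-twisted $V$-module structures on $M$. Then $Y_M(u\otimes u',x)=Y^1(u,x)Y^2(u',x)$ makes $M$ a $\tau_1\otimes\tau_2$-twisted $V\otimes V$-module.
\end{lem}

\begin{proof}
Since its factors commute, $Y^1(u,x)Y^2(u',y)w$ is truncated from below in both variables. So $Y_M$ is well defined and satisfies the vacuum and truncation conditions. Take $G^1$ for $(Y^1,u,v)$ and $G^2$ for $(Y^2,u',v')$ as in Lemma \ref{criterion}, with a common $N$. The series $G^1(x_1,x_2)G^2(y_1,y_2)w$ is truncated from below in all four variables, since each of the four operators can be moved next to $w$. Setting $y_1=x_1$, $y_2=x_2$ gives (\ref{comm}) for $u\otimes u'$ and $v\otimes v'$, with exponent $2N$. Setting $x_1=x_2+x_0$ then gives (\ref{assoc}), because $Y(u\otimes u',x_0)(v\otimes v')=Y(u,x_0)v\otimes Y(u',x_0)v'$.
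\end{proof}

\begin{rem}\label{opposite}
If $V$ is a vertex operator algebra and $(W,Y_W)$ is a weak $\tau$-twisted module, then
$$Y^o_W(v,x)=Y_W\bigl(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}\bigr)$$
makes $W$ a right $\tau$-twisted module. This is the formal identity behind the existence of contragredient modules (see \cite[Section 5.2]{fhl}, and \cite{xu} for the twisted case). As in \cite{ls}, it serves only to regard a left module as a right module in the construction below.
\end{rem}

\section{The twisted $V\otimes V$-module structure on $\DD^{(z)}_{\sigma_1,\sigma_2}(W)$}

Fix a vertex algebra $V$, commuting automorphisms $\sigma_1,\sigma_2$ with $\sigma_1^T=\sigma_2^T=1$, and $z\in\C^\times$. Put $\sigma=(\sigma_1\sigma_2)^{-1}$, and let $(W,Y_W)$ be a right $\sigma$-twisted $V$-module. A vector $v$ is {\em homogeneous of type $(j_1,j_2)$} if $\sigma_rv=e^{2\pi ij_r/T}v$ for $r=1,2$. For such $v$,
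$$Y_W(v,x)w\in x^{-(j_1+j_2)/T}W((x^{-1})).$$

A {\em monomial of type $(j_1,j_2)$} is an expression
$$p=t^m(t-z)^n,\qquad m\in \tfrac{j_2}{T}+\Z,\quad n\in\tfrac{j_1}{T}+\Z .$$
A {\em function} of this type is an element of the free rank-one module $p\,\C[t,t^{-1},(t-z)^{-1}]$. Functions are multiplied and differentiated by the usual rules. Multiplication adds types, and differentiation preserves them. A function $f$ has expansions $f_\infty,f_0,f_z$, which are linear in $f$ and are given on monomials by
$$p_\infty(x)=x^m(x-z)^n,\qquad p_0(x)=e^{n\pi i}x^m(z-x)^n,\qquad p_z(x)=(z+x)^mx^n .$$
Each expansion respects products and derivatives, and is injective on the functions of a given type. A polynomial $P(t)$ has expansion $P(x)$ at $\infty$ and $P(a+x)$ at $a\in\{0,z\}$.

\begin{de}\label{defD}
Let $\alpha\in W^*$ and let $v$ be homogeneous. A monomial $p$ of the same type as $v$ {\em clears} $(\alpha,v)$ if
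$$P_w(x):=p_\infty(x)\la\alpha,Y_W(v,x)w\ra\quad\text{is a polynomial for every }w\in W.$$
Let $\DD=\DD^{(z)}_{\sigma_1,\sigma_2}(W)$ be the space of those $\alpha$ for which every such pair $(\alpha,v)$ is cleared by some monomial. For $\alpha\in\DD$ and $a\in\{0,z\}$, define $Y^a(v,x)\alpha$ by
\begin{equation}\label{defY}
\la Y^a(v,x)\alpha,w\ra=P_w(a+x)/p_a(x).
\end{equation}
We also write $Y^L=Y^z$ and $Y^R=Y^0$.
\end{de}

Thus $\la\alpha,Y_W(v,x)w\ra$ and $\la Y^a(v,x)\alpha,w\ra$ are the expansions at $\infty$ and at $a$ of the same function $P_w/p$. In particular, $Y^a$ does not depend on $p$, it extends linearly to all $v\in V$, and $Y^a({\bf 1},x)=1$. Since $p$ is independent of $w$, we have
\begin{equation}\label{trunc}
Y^z(v,x)\alpha\in x^{-j_1/T}W^*((x)),\qquad Y^0(v,x)\alpha\in x^{-j_2/T}W^*((x)).
\end{equation}

\begin{rem}
These are the space and the operators of \cite{ls}. Let $Y_W^*$ be the transpose of $Y_W$. The condition there is that $x^{j_2/T}(x-z)^{k+j_1/T}Y_W^*(v,x)\alpha\in W^*((x))$ for some $k\in\N$. It is equivalent to ours because $\C((x^{-1}))\cap\C[[x]]=\C[x]$. Written out, (\ref{defY}) gives the defining formulas of \cite{ls}:
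\begin{align*}
Y^R(v,x)\alpha&=e^{-n\pi i}(z-x)^{-n}\bigl[(x-z)^nY_W^*(v,x)\alpha\bigr],\\
Y^L(v,x)\alpha&=(z+x)^{-m}\bigl[(x+z)^mY_W^*(v,x+z)\alpha\bigr].
\end{align*}
\end{rem}

We shall use the following rule of {\em re-expansion at $a$}. Suppose that a finite sum of terms $f_\infty(x)\la\alpha,Y_W(v,x)w\ra$, each with $\alpha\in\DD$ and with $f$ of the same type as $v$, equals a polynomial $P(x)$. Then the corresponding sum of the terms $f_a(x)\la Y^a(v,x)\alpha,w\ra$ equals $P(a+x)$. Indeed, the two sums are expansions of the same rational function.

Here is the main step.

\begin{prop}\label{twopoint}
Let $\alpha\in\DD$, $w\in W$ and $a,b\in\{0,z\}$. Let $u,v$ be homogeneous, let $p$ clear $(\alpha,u)$, and let $q$ clear $(\alpha,v)$. Take $N$ for $u,v$ and the right module $W$ as in Lemma \ref{criterion}. Then
\begin{equation}\label{defP}
P(x_1,x_2)=p_\infty(x_1)q_\infty(x_2)(x_1-x_2)^N\la\alpha,Y_W(v,x_2)Y_W(u,x_1)w\ra
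\end{equation}
is a polynomial, the coefficients of $Y^b(v,x)\alpha$ lie in $\DD$, and
\begin{equation}\label{key}
(a-b+x_1-x_2)^N\la Y^a(u,x_1)Y^b(v,x_2)\alpha,w\ra=\frac{P(a+x_1,b+x_2)}{p_a(x_1)q_b(x_2)}.
\end{equation}
Moreover, (\ref{key}) remains true when the order of the two operators is reversed.
\end{prop}

\begin{proof}
By (\ref{comm}), the operators in (\ref{defP}) may be written in either order. So the exponents in $P$, which are integers, are bounded above in both variables. In the order shown, no negative power of $x_2$ occurs, because $q$ clears $(\alpha,v)$. In the other order, no negative power of $x_1$ occurs, because $p$ clears $(\alpha,u)$. Hence $P$ is a polynomial.

Write $q_b(x_2)Y^b(v,x_2)\alpha=\sum_{k\ge0}\beta_kx_2^k$ with $\beta_k\in W^*$. Re-expanding the coefficient of each power of $x_1$ in (\ref{defP}) at $b$, we get
\begin{equation}\label{half}
(x_1-b-x_2)^N\sum_{k\ge 0}p_\infty(x_1)\la\beta_k,Y_W(u,x_1)w\ra\,x_2^k=P(x_1,b+x_2)
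\end{equation}
in $\C((x_1^{-1}))[[x_2]]$. In this ring $(x_1-b-x_2)^N$ has an inverse, whose coefficient of $x_2^l$ is a constant times $(x_1-b)^{-N-l}$. Multiplying (\ref{half}) by this inverse shows that
$$(x_1-b)^{N+k}p_\infty(x_1)\la\beta_k,Y_W(u,x_1)w\ra\in\C[x_1].$$
As $w$ is arbitrary, the monomial $(t-b)^{N+k}p$ clears $(\beta_k,u)$. As $u$ is arbitrary, $\beta_k\in\DD$. The coefficients of $Y^b(v,x)\alpha$ are finite linear combinations of the $\beta_k$, so they lie in $\DD$.

We may now re-expand the coefficient of each power of $x_2$ in (\ref{half}) at $a$. Dividing the result by $p_a(x_1)q_b(x_2)$ gives (\ref{key}). The last assertion follows by the same argument, starting from (\ref{defP}) with its operators in the other order.
\end{proof}

\begin{thm}[{\cite[Theorem 3.12]{ls}}]\label{main}
The space $\DD^{(z)}_{\sigma_1,\sigma_2}(W)$ is a $\sigma_1$-twisted $V$-module under $Y^L$ and a $\sigma_2$-twisted $V$-module under $Y^R$. These two actions commute, and
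$$Y^{\rm reg}(u\otimes v,x)=Y^L(u,x)Y^R(v,x)$$
makes it a $\sigma_1\otimes\sigma_2$-twisted $V\otimes V$-module.
\end{thm}

\begin{proof}
By Proposition \ref{twopoint} and (\ref{trunc}), both $Y^L$ and $Y^R$ act on $\DD$ and satisfy the truncation conditions. We keep the notation of the proposition.

Let $a\ne b$. Then $a-b+x_1-x_2$ is a unit of $\C[[x_1,x_2]]$. This ring acts on the iterated Laurent series in $x_1^{1/T},x_2^{1/T}$ of either order, so we can divide (\ref{key}) by $(a-b+x_1-x_2)^N$. The result is the same for both orders of the operators. Hence $Y^L$ and $Y^R$ commute.

Let $a=b$. Then (\ref{key}) gives (\ref{comm}) for $Y^a$. Relation (\ref{assoc}) for $W$ says that
$$p_\infty(x_2+x_0)q_\infty(x_2)\,x_0^N\la\alpha,Y_W(Y(u,x_0)v,x_2)w\ra=P(x_2+x_0,x_2).$$
The coefficient of each power of $x_0$ on the left is a finite sum of terms
$$\frac1{k!}(p^{(k)}q)_\infty(x_2)\la\alpha,Y_W(u_lv,x_2)w\ra,$$
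and $p^{(k)}q$ has the type of $u_lv$. Re-expanding at $a$ and dividing, we obtain
$$x_0^N\la Y^a(Y(u,x_0)v,x_2)\alpha,w\ra=\frac{P(a+x_2+x_0,a+x_2)}{p_a(x_2+x_0)q_a(x_2)}.$$
This is the right side of (\ref{key}) at $x_1=x_2+x_0$, so (\ref{assoc}) holds for $Y^a$. Lemmas \ref{criterion} and \ref{tensor} complete the proof.
\end{proof}

\section{$P(z)$-intertwining maps and intertwining operators}

In this section we determine the homomorphisms into $\DD$. We keep the setting of Section 3. Let $W_1$ be a $\sigma_1$-twisted and $W_2$ a $\sigma_2$-twisted $V$-module. By Lemma \ref{tensor}, $W_1\otimes W_2$ is a $\sigma_1\otimes\sigma_2$-twisted $V\otimes V$-module.

\begin{de}[\cite{hl}, \cite{ls}]
A linear map $F:W_1\otimes W_2\to W^*$ is a {\em $P(z)$-intertwining map} if, for $v$ of type $(j_1,j_2)$, $w_1\in W_1$ and $w_2\in W_2$,
\begin{align}
&x_0^{-1}\delta\left(\frac{x_1-z}{x_0}\right)\left(\frac{x_1-z}{x_0}\right)^{j_1/T}Y_W^*(v,x_1)F(w_1\otimes w_2)\nonumber\\
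&\quad-e^{\pi ij_1/T}x_0^{-1}\delta\left(\frac{z-x_1}{-x_0}\right)\left(\frac{z-x_1}{x_0}\right)^{j_1/T}F(w_1\otimes Y(v,x_1)w_2)\nonumber\\
&=z^{-1}\delta\left(\frac{x_1-x_0}{z}\right)\left(\frac{x_1-x_0}{z}\right)^{-j_2/T}F(Y(v,x_0)w_1\otimes w_2).\label{Pz}
\end{align}
\end{de}

For $w\in W$, set
\begin{align*}
A_\infty(x)&=\la F(w_1\otimes w_2),Y_W(v,x)w\ra,\\
A_0(x)&=\la F(w_1\otimes Y(v,x)w_2),w\ra,\\
A_z(x)&=\la F(Y(v,x)w_1\otimes w_2),w\ra.
\end{align*}
Taking the coefficient of $x_0^{-n-1}x_1^{-m-1}$, we see that (\ref{Pz}) amounts to
\begin{equation}\label{res}
\Res_xp_\infty A_\infty=\Res_xp_0A_0+\Res_xp_zA_z
\end{equation}
for all $w$ and all monomials $p=t^m(t-z)^n$ of the type of $v$.

\begin{thm}[{\cite[Theorem 4.7]{ls}}]\label{maps}
The $P(z)$-intertwining maps $W_1\otimes W_2\to W^*$ are exactly the homomorphisms of twisted $V\otimes V$-modules from $W_1\otimes W_2$ to $\DD^{(z)}_{\sigma_1,\sigma_2}(W)$.
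\end{thm}

\begin{proof}
If $F$ is such a homomorphism, then $A_\infty,A_0,A_z$ are the three expansions of one function $f$. So (\ref{res}) is the residue theorem for the rational function $pf$.

Conversely, assume (\ref{res}). Choose $p$ so that $p_0(x)Y(v,x)w_2$ and $p_z(x)Y(v,x)w_1$ are power series. This choice does not involve $w$. Apply (\ref{res}) to $t^kp$ for all $k\in\Z$. The last term vanishes, so $p_\infty A_\infty=p_0A_0$. This series lies in $\C((x^{-1}))\cap\C[[x]]$, so it is a polynomial $P_w(x)$. Hence $F(w_1\otimes w_2)\in\DD$. Next apply (\ref{res}) to $(t-z)^kp$ for all $k\in\Z$. The term at $0$ vanishes, so
$$\Res_xx^kp_zA_z=\Res_x(x-z)^kP_w(x)=\Res_xx^kP_w(z+x),$$
by the residue theorem. We have shown that $A_a=P_w(a+x)/p_a(x)$ for $a=0,z$. By (\ref{defY}), $F$ carries the actions on $W_2$ and $W_1$ to $Y^R$ and $Y^L$, respectively.
\end{proof}

From now on $V$ is a vertex operator algebra, and $\sigma_1,\sigma_2$ fix its conformal vector $\omega$. We let $W$ be a weak $\sigma$-twisted module, regarded as a right module through $Y_W^o$ (Remark \ref{opposite}). We assume that $L(0)$ is semisimple on $W$, $W_1$ and $W_2$. Write $Y_W^o(v,x)=\sum_rv^o_rx^{-r-1}$. If $v$ has a weight, then $v_r$ raises weights by $\wt v-r-1$, and $v_r^o$ lowers them by the same amount. Also $\omega_1^o=L(0)$.

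Let $W'=\bigoplus_hW_{(h)}^*$. Let $W^\star$ consist of those $\alpha\in W^*$ which, for each $h\in\C$, vanish on $W_{(h+k)}$ for all sufficiently negative integers $k$. Allowing $k\in\frac1T\Z$ gives the same space.

\begin{lem}
The space $W^\star\cap\DD$ is a $V\otimes V$-submodule of $\DD$.
\end{lem}

\begin{proof}
Let $\alpha\in W^\star\cap\DD$, let $v$ have a type and a weight, and let $t^m(t-z)^n$ clear $(\alpha,v)$. For $w$ of a given weight, the polynomial $P_w$ involves only the values of $\alpha$ on vectors with weights in $\wt w-\wt v+m+n-\N$. So $P_w=0$ when $\wt w$ is sufficiently negative in its coset modulo $\Z$. By (\ref{defY}), the coefficients of $Y^a(v,x)\alpha$ lie in $W^\star$.
\end{proof}

\begin{de}[\cite{xu}, \cite{ls}]\label{defI}
An {\em intertwining operator of type $\binom{W'}{W_1\,W_2}$} is a linear map $w_1\otimes w_2\mapsto\Y(w_1,y)w_2$, from $W_1\otimes W_2$ to the series in complex powers of $y$ with coefficients in $W'$, with the following properties.
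\begin{enumerate}
\item[(a)] For each $h\in\C$, the coefficient of $y^{h+k}$ in $\Y(w_1,y)w_2$ vanishes for all sufficiently negative integers $k$.
\item[(b)] $\Y(L(-1)w_1,y)=\frac{d}{dy}\Y(w_1,y)$.
\item[(c)] Identity (\ref{Pz}) holds with $y$ in place of $z$ and $\Y(\cdot,y)\cdot$ in place of $F$.
\end{enumerate}
\end{de}

Condition (a) is the form of truncation used in the proof of \cite[Theorem 4.16]{ls}. One may instead let $k$ run over $\Q$, as in \cite[Definition 4.1]{ls}, provided that the same is done in the definition of $W^\star$. The proofs are then unchanged.

\begin{thm}[{\cite[Theorem 4.16]{ls}}]
Evaluation at $y=e^{\log z}$ is a linear isomorphism from the space of intertwining operators of type $\binom{W'}{W_1\,W_2}$ onto the space of $P(z)$-intertwining maps with values in $W^\star$. The latter space equals
$$\Hom_{V\otimes V}\bigl(W_1\otimes W_2,\;W^\star\cap\DD^{(z)}_{\sigma_1,\sigma_2}(W)\bigr).$$
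\end{thm}

\begin{proof}
The second assertion follows from Theorem \ref{maps}. For the first, let $v,w,w_1,w_2$ have weights, and put $d=\wt w-\wt w_1-\wt w_2$. In components, (c) reads
\begin{align}
&\sum_{k\ge0}\binom nk(-y)^k\la\Y(w_1,y)w_2,v^o_{m+n-k}w\ra\nonumber\\
&\quad=e^{n\pi i}\sum_{k\ge0}\binom nk(-1)^ky^{n-k}\la\Y(w_1,y)v_{m+k}w_2,w\ra\nonumber\\
&\qquad+\sum_{k\ge0}\binom mk y^{m-k}\la\Y(v_{n+k}w_1,y)w_2,w\ra,\label{comp}
\end{align}
where all the sums are finite. The case $v=\omega$, $m=1$, $n=0$ is
$$y\la\Y(L(-1)w_1,y)w_2,w\ra=d\,\la\Y(w_1,y)w_2,w\ra .$$
So, given (c), condition (b) holds if and only if $\la\Y(w_1,y)w_2,w\ra\in\C y^d$ for all such $w,w_1,w_2$.

Evaluation is a linear bijection from the maps $\Y$ with this last property onto all linear maps $F:W_1\otimes W_2\to W^*$. Its inverse is given by
$$\la\Y(w_1,y)w_2,w\ra=\la F(w_1\otimes w_2),w\ra\,z^{-d}y^d .$$
Under this bijection, (a) says that $F$ takes values in $W^\star$. Moreover, every term of (\ref{comp}) is a constant times the same power $y^{d-\wt v+m+n+1}$. Hence (\ref{comp}) holds if and only if it holds at $y=e^{\log z}$, where it becomes (\ref{res}).
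\end{proof}

\end{document}
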